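\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ov}{\vartriangleright}
\newcommand{\un}{\vartriangleleft}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Nonwandering Sets and Chain Recurrence of Competitive Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We locate the nonwandering set of a continuous competitive flow on $\RR^n$, without assuming dissipation. If the flow is strongly competitive, every connected component of this set either consists of strongly ordered equilibria or lies on one member of a canonical countable disjoint family of invariant unordered Lipschitz $(n-1)$-cells. Sheng, Wang and Zhang proved this for the Birkhoff center of a dissipative flow. For the usual order, and for every polyhedral cone, countably many invariant Lipschitz cells cover the nonstationary nonwandering points even without strong competition. The extension to the chain recurrent set is false: for each $n\ge3$, some smooth dissipative strongly competitive flow has an open set of homoclinic points. It is true for dissipative strongly competitive flows whose linearizations at equilibria are irreducible, and then finitely many cells suffice.
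\end{abstract}

\section{Introduction}

A system of differential equations is competitive if the off-diagonal entries of its Jacobian matrix are nonpositive, as in models of species that inhibit one another. Its flow preserves a partial order in backward time. Smale \cite{S76} showed that such a system can carry arbitrary dynamics on an invariant hypersurface. Hirsch \cite{H82,H88} proved a converse for individual orbits. Compact limit sets are flat with respect to the order, and for dissipative irreducible models of competing species the nontrivial ones lie on countably many invariant $(n-1)$-cells. Tak\'a\v{c} \cite{T91} placed the unstable points of a strongly monotone semiflow on countably many Lipschitz hypersurfaces.

It is natural to ask which kinds of recurrence are confined to codimension one in this way. The usual candidates, in increasing order of size, are the Birkhoff center, the nonwandering set and the chain recurrent set. Sheng, Wang and Zhang \cite[Theorem 2.1]{SWZ} treated the first. For a dissipative strongly competitive flow, they proved that a component of the Birkhoff center is unordered or consists of strongly ordered equilibria, and they placed the unordered components on a countable disjoint family of invariant cells. Their dichotomy has since been carried over to homogeneous cone fields \cite{NWZ} and to nested invariant cones \cite{CZZ}, again for the Birkhoff center and under strong monotonicity. Earlier, Hirsch \cite[Theorems 1.6 and 1.7]{H99} had proved the dichotomy for compact chain transitive sets, and placed the unordered ones on boundaries of basins, for $C^1$ systems whose derivative is strongly positive at every point.

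The purpose of this paper is to determine how far the theorem of \cite{SWZ} extends. We prove it for the whole nonwandering set and without dissipation (Theorem \ref{A}). For polyhedral cones we then remove strong competition, that is, irreducibility: for \emph{every} competitive flow, the nonstationary nonwandering points lie on countably many invariant Lipschitz cells (Theorem \ref{B}). For the chain recurrent set, both the dichotomy and the covering by cells fail under the hypotheses of \cite{SWZ}, even for a $C^\infty$ system that is irreducible except at one point (Theorem \ref{D}). The obstruction lies at the equilibria. If the linearizations there are irreducible, both conclusions hold and the countable family can be replaced by a finite one (Theorem \ref{F}).

Our main tool is a \emph{sweeping principle}, named by analogy with the sweeping and sliding methods for elliptic equations. A point strictly above a nonwandering point $x$ also lies above a short arc of the orbit of $x$. Its backward orbit therefore dominates that arc again and again. We show that an arc dominated in this way can always be lengthened. This produces a jump in asymptotic behavior at $x$, and a monotone quantity can jump only along countably many hypersurfaces. No orbit needs to be bounded.

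Section \ref{s2} states the results, and Section \ref{s3} establishes the sweeping principle. Sections \ref{s4} and \ref{s5} treat the nonwandering set and the chain recurrent set. The Appendix contains examples showing that the statements are sharp.

\section{Notations and Main Results}\label{s2}

Let $C\subset\RR^n$ be a closed convex cone with $C\cap(-C)=\{0\}$ and $\Int C\neq\emptyset$. We write $x\le y$, $x<y$, $x\ll y$ when $y-x$ lies in $C$, $C\setminus\{0\}$, $\Int C$, respectively. An inequality involving a set is required of each of its points. Points $x,y$ are \emph{related} if $x\le y$ or $y\le x$, and \emph{strongly related} if $x\ll y$ or $y\ll x$. A set is \emph{unordered} if no two distinct points of it are related, and \emph{strongly ordered} if any two distinct points are strongly related. Fix $v\gg0$. An \emph{entire Lipschitz graph} is a set $\{a+g(a)v:a\in v^\perp\}$ with $g:v^\perp\to\RR$ Lipschitz. A \emph{Lipschitz cell} is a relatively open subset of such a graph that is homeomorphic to $\RR^{n-1}$.

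Let $\Phi$ be a continuous flow on $\RR^n$, with set of equilibria $E$. \emph{We always follow orbits in reversed time}, and write
\[
\varphi_t=\Phi_{-t},\qquad x(t)=\varphi_t(x),\qquad x[a,b]=\{x(t):a\le t\le b\}.
\]
The flow is \emph{competitive} if $x\le y$ implies $x(t)\le y(t)$ for $t>0$. Since $\varphi_t$ is an open map, $x\ll y$ then implies $x(t)\ll y(t)$. The flow is \emph{strongly competitive} if $x<y$ implies $x(t)\ll y(t)$ for $t>0$. Both notions are unchanged when $C$ is replaced by $-C$, so every statement below has a \emph{dual}.

The \emph{nonwandering set} $\Omega$ consists of the points $x$ for which there are $x_k\to x$ and $t_k\to\infty$ with $x_k(t_k)\to x$. It is closed, invariant and independent of the direction of time. It contains all limit sets, the Birkhoff center (the closure of the set of recurrent points), and the support of every invariant probability measure.

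Each result uses some of the following hypotheses.
\begin{itemize}
\item[\bf(H1)] $\Phi$ is strongly competitive.
\item[\bf(H1$'$)] $\Phi$ is competitive and $C$ is polyhedral, for instance $C=\RR^n_+$.
\item[\bf(H2)] Some compact invariant set $\Gamma$ attracts every compact set uniformly under $\Phi_t$ as $t\to+\infty$.
\item[\bf(H3)] $\varphi_1$ is $C^1$ near $E$, and $D\varphi_1(p)(C\setminus\{0\})\subset\Int C$ for all $p\in E$.
\end{itemize}
The standing assumptions of \cite{SWZ} are (H1) and (H2). For $C=\RR^n_+$, (H3) holds for a $C^1$ competitive system whose Jacobian matrix is irreducible at each equilibrium.

\begin{thm}\label{A}
Assume {\rm(H1)}. Every connected component of $\Omega$ either

{\rm(i)} is unordered, or

{\rm(ii)} consists of strongly ordered equilibria.\\
There is a countable family $\mathcal F$ of pairwise disjoint, invariant, unordered Lipschitz cells, determined by $\Phi$ and $C$ alone, such that every unordered component other than a single equilibrium lies on one member of $\mathcal F$.
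\end{thm}

Single equilibria must be exempted, as a scalar flow with a Cantor set of equilibria shows.

\begin{thm}\label{B}
Assume {\rm(H1$'$)}. Then $\Omega\setminus E$ is covered by a countable family $\mathcal G$ of invariant entire Lipschitz graphs, none of which contains two strongly related points.
\end{thm}

\begin{rmk}
Theorem \ref{B} is false for general cones (Example A.3). Under (H1$'$) the dichotomy fails, and a component of $\Omega\setminus E$ need not lie on a single such graph (Example A.2). If $\mathcal G=\{G_k\}$, the components of the sets $G_k\setminus\bigcup_{j<k}G_j$ form a countable \emph{disjoint} cover by invariant Lipschitz hypersurfaces. We do not claim that these are cells.
\end{rmk}

Under (H2), let $\CR$ be the \emph{chain recurrent set} of the flow on $\Gamma$. Thus $x\in\CR$ if, for all $\varepsilon,T>0$, there are $m\ge1$, points $x=x_0,\dots,x_m=x$ in $\Gamma$ and times $t_i\ge T$ with $|x_i(t_i)-x_{i+1}|<\varepsilon$. This set is compact and does not depend on the direction of time.

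\begin{thm}\label{D}
Let $n\ge3$ and $C=\RR^n_+$. There is a $C^\infty$ vector field, with negative off-diagonal Jacobian entries at every $x\ne0$, whose flow satisfies {\rm(H1)--(H2)} and has a nonempty open set of points homoclinic to the equilibrium $0$. In particular, a component of $\CR$ has nonempty interior, so both assertions of Theorem \ref{A} fail for $\CR$.
\end{thm}

\begin{thm}\label{F}
Assume {\rm(H1)}, {\rm(H2)} and {\rm(H3)}. Then Theorem \ref{A} holds with $\CR$ in place of $\Omega$, with the same family $\mathcal F$. Moreover, finitely many members of $\mathcal F$ contain all unordered components of $\CR$ other than single equilibria.
\end{thm}

\begin{rmk}
When the derivative is strongly positive everywhere, the dichotomy in Theorem \ref{F} and the location on boundaries of basins go back to Hirsch \cite{H99}. The new points are the finiteness, and that the derivative is restricted only at equilibria. Finiteness fails without (H3) (Example A.1).
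\end{rmk}

The first two theorems have the following consequence for statistical behavior.

\begin{cor}
Assume {\rm(H1)} or {\rm(H1$'$)}. Then $\Omega\setminus E$ has Hausdorff dimension at most $n-1$. Every ergodic invariant probability measure is a point mass at an equilibrium, or is carried by one member of $\mathcal F$ or $\mathcal G$, respectively.
\end{cor}

\begin{proof}
Countably many invariant Lipschitz cells cover $\Omega\setminus E$, which gives the first assertion. An ergodic measure that is not a point mass vanishes on $E$. So one of these cells has positive, hence full, measure.
\end{proof}

\section{Sweeping Principle for Nonwandering Points}\label{s3}

From now on $\Phi$ is competitive. As in the monotone convergence criterion (see \cite{Sm95}), we use the following elementary fact.
\begin{itemize}
\item[\bf(S)] A subset of $(0,\infty)$ that is closed under addition and has nonempty interior contains a half-line.
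\end{itemize}
Put $\mathcal I=\{q:q\ll q(\tau)\text{ for some }\tau>0\}$. The next lemma is a version of an observation of Hirsch \cite[Section 2]{H99}. Statements about $\CR$ always presuppose (H2).

\begin{lem}\label{barrier}
Let $q\in\mathcal I$. There are $\varepsilon,T>0$ such that
\begin{equation}\label{trap}
\varphi_t(q-\varepsilon v+C)\subset q+\varepsilon v+C\quad\text{for all }t\ge T.
\end{equation}
The set $\partial(q+C)$, which contains $q$, meets neither $\Omega$ nor $\CR$. Hence a connected subset of $\Omega$ or of $\CR$ that meets $q+C$ lies in $q+\Int C$.
\end{lem}

\begin{proof}
For small $\varepsilon$, the open set $\{t>0:\varphi_t(q-\varepsilon v)\gg q+\varepsilon v\}$ is nonempty. It is closed under addition, so (S) gives \eqref{trap}. Let $z\in\partial(q+C)$. The neighborhood $(q-\varepsilon v+\Int C)\setminus(q+\varepsilon v+C)$ of $z$ is disjoint from its images for $t\ge T$, so $z\notin\Omega$. A chain from $z$ with times at least $T$ and sufficiently small jumps has all its later points in $q+\frac\varepsilon2v+C$. So $z\notin\CR$.
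\end{proof}

Write $x\prec y$ if $x(s)\ll y(t)$ for some $s,t\in\RR$. Both times can be increased by the same amount, so $\prec$ is transitive. The sets
\[
U(x)=\{y:x\prec y\},\qquad L(x)=\{y:y\prec x\}
\]
are open and invariant, and $U(x)+C\subset U(x)$. By Lemma \ref{barrier} and its dual,
\begin{equation}\label{irr}
x\not\prec x\quad\text{for all }x\in\Omega.
\end{equation}
Under (H1), every orbit in $\Omega$ is therefore unordered.

For a nonempty compact set $S$, write $y\ov S$ if
\[
\text{for every $\varepsilon>0$ there are arbitrarily large $t$ with }y(t)+\varepsilon v\ge S.
\]
This relation persists when $y$ is increased or $S$ is replaced by a subset. We write $y\ov w$ for $y\ov\{w\}$, and $\un$ for the dual relation.

\begin{lem}\label{over}
{\rm(a)} If $y\ov S_k$ and $S_k\to S$ in the Hausdorff metric, then $y\ov S$.

{\rm(b)} If $y\ov w$, then $y\ov w(r)$ for all $r\ge0$. If also $w\ov S$, then $y\ov S$.

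{\rm(c)} Let $x\in\Omega$, $\delta\ge0$, and $y(t_0)\gg x[a,a+\delta]$ for some $t_0,a\in\RR$. Then there is $\eta>0$ such that $y\ov x[b,b+\delta+\eta]$ for all $b\in\RR$.
\end{lem}

\begin{proof}
(a) Given $\varepsilon>0$, we have $S\subset S_k+\varepsilon v-C$ for large $k$.

(b) If $y(t)\ge w-\varepsilon v$, then $y(t+r)\ge\varphi_r(w-\varepsilon v)$, and the right side tends to $w(r)$ as $\varepsilon\to0$. For the second claim choose $r\ge0$ with $w(r)+\varepsilon v\ge S$. Then $y(t)+2\varepsilon v\ge S$ for arbitrarily large $t$.

(c) Choose $\eta>0$ with $y(t_0)\gg x[a,a+\delta+\eta]$, and take $x_k\to x$, $t_k\to\infty$ with $x_k(t_k)\to x$. For large $k$ we have $y(t_0)\ge x_k[a,a+\delta+\eta]$, and hence
\[
y(t_0+t_k+b-a)\ge\varphi_s(x_k(t_k))\quad\text{for }b\le s\le b+\delta+\eta.
\]
The right side tends to $x(s)$ uniformly in $s$.
\end{proof}

\subsection{Strongly competitive flows}

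\begin{lem}\label{gain}
Assume {\rm(H1)}.

{\rm(a)} Given a compact set $K$ and $c>0$, there is $\kappa>0$ such that $w(1)\gg z(1)+\kappa v$ whenever $z\in K$, $w+\kappa v\ge z$ and $|w-z|\ge c$.

{\rm(b)} Let $S$ be compact and unordered, with at least two points. There is $\kappa>0$, depending only on $S$, such that $y\ov S$ implies $y(t)\gg\varphi_1(S)+\kappa v$ for arbitrarily large $t$.
\end{lem}

\begin{proof}
(a) Suppose that $z_k,w_k$ violate the claim for $\kappa=1/k$. Then $d_k=w_k+v/k-z_k$ lies in $C$, and $|d_k|\ge c/2$ for large $k$. So
\[
b_k:=z_k-\frac vk+\frac c2\,\frac{d_k}{|d_k|}\le w_k.
\]
Along a subsequence, $z_k\to z$ and $b_k\to b>z$. Since $b(1)\gg z(1)$, we get $w_k(1)\ge b_k(1)\gg z_k(1)+v/k$ for large $k$, a contradiction.

(b) There is $c>0$ such that $w+cv\ge S$ implies $\dist(w,S)\ge c$. Otherwise a limit would give a point of $S$ that is $\ge S$. Take $\kappa$ from (a) with $K=S$, and apply (a) at the times when $y(t)+\min(c,\kappa)v\ge S$.
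\end{proof}

Call $x$ an \emph{upper threshold} if there is $q\gg x$, called a \emph{witness}, such that every $y\in U(x)$ satisfies $y(t)\gg q$ for arbitrarily large $t$. Taking $y=q$ shows that $q\in\mathcal I$. By \eqref{trap}, every $y\in U(x)$ then satisfies $y(t)\gg q$ for \emph{all} large $t$. A \emph{threshold} is a point with this property and its dual.

\begin{prop}[Sweeping Principle]\label{sweep}
Assume {\rm(H1)}. Every point of $\Omega\setminus E$ is a threshold. So is every point of an unordered component $B$ of $\Omega$ that has more than one point.
\end{prop}

\begin{proof}
By duality it suffices to find a witness. Let $x\in\Omega\setminus E$ and $y\in U(x)$, and put
\[
\Delta=\{\delta>0:y\ov x[b,b+\delta]\text{ for all }b\in\RR\}.
\]
By Lemma \ref{over}(c), $\Delta\neq\emptyset$. By Lemma \ref{over}(a), $\Delta$ is $(0,\infty)$ or an interval $(0,\delta^*]$. Let $\delta\in\Delta$. The arc $x[0,\delta]$ is unordered and is not a point, so Lemma \ref{gain}(b) gives $y(t)\gg x[1,1+\delta]$ for some $t$. Lemma \ref{over}(c) now gives a larger element of $\Delta$. Hence $\Delta=(0,\infty)$, and in particular $y\ov x[-1,0]$. By Lemma \ref{gain}(b), $y(t)\gg x+\kappa v$ for arbitrarily large $t$, with $\kappa$ independent of $y$. So $x+\kappa v$ is a witness.

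Now let $x\in B$ and $y\in U(x)$. The set $B_y=B\cap L(y)$ is open in $B$ and contains $x$. If $z\in B_y$, then $y(t)\gg z$ for all large $t$. This is clear for $z\in E$, and follows from the first part otherwise. Hence $y\ov S$ for every finite $S\subset B_y$. Suppose that $z_j\in B_y$ and $z_j\to z\neq x$. Then $y\ov\{x,z\}$ by Lemma \ref{over}(a), so $z\prec y$ by Lemma \ref{gain}(b). Thus $B_y$ is also closed, and $B_y=B$. Since $B$ is invariant, we may fix a two-point set $S\subset B$ containing $x(-1)$. Then $y\ov S$ for every $y\in U(x)$, and Lemma \ref{gain}(b) again gives a witness.
\end{proof}

\subsection{Polyhedral cones}

Assume (H1$'$), and write $C=\{x:\ell_i(x)\ge0,\ 1\le i\le m\}$ with nonzero linear forms $\ell_i$. The next lemma replaces strong competition. It is familiar for smooth systems, and in fact holds for all continuous flows.

\begin{lem}\label{face}
If $x\le y$ and $\ell_i(x)<\ell_i(y)$, then $\ell_i(x(t))<\ell_i(y(t))$ for all $t\ge0$.
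\end{lem}

\begin{proof}
For $t\ge0$ let
\[
Z(t)=\{j:\ell_j(x(t))=\ell_j(y(t))\},\qquad N(t)=\bigcap_{j\in Z(t)}\ker\ell_j.
\]
The order interval $\{z:x(t)\le z\le y(t)\}$ lies in $x(t)+N(t)$ and has interior points relative to that affine space. For $t'>t$, the map $\varphi_{t'-t}$ sends it continuously and injectively into $x(t')+N(t')$. By invariance of domain, $\dim N(t)$ is nondecreasing.

Suppose that $t_0>0$ is the first time with $i\in Z(t_0)$. For $t<t_0$ close to $t_0$, continuity gives $Z(t)\subset Z(t_0)$, so $N(t)\supset N(t_0)$. Comparing dimensions, $N(t)=N(t_0)$. Then $y(t)-x(t)\in N(t_0)\subset\ker\ell_i$, contrary to the choice of $t_0$.
\end{proof}

\begin{prop}[Sweeping Principle for Polyhedral Cones]\label{sweep2}
Let $x\in\Omega$ satisfy
\begin{equation}\label{rec}
x\ov x(b)\quad\text{and}\quad x\un x(b)\qquad\text{for all }b\in\RR.
\end{equation}
Let $J$ be the set of $i$ for which $\ell_i(x(\cdot))$ is not constant, and let $P_\delta=\{w:w\ge x[0,\delta]\}$.

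{\rm(a)} For each $\delta>0$ there is $T\ge0$ such that $\ell_i(w(T))>\ell_i(x(T+\delta))$ for all $w\in P_\delta$ and $i\in J$.

{\rm(b)} There is $w\in P_1$ such that $y\ov w$ for every $y\gg x$.
\end{prop}

\begin{proof}
(a) By \eqref{rec}, with infinite values allowed,
\begin{equation}\label{osc}
\liminf_{t\to\infty}\ell_i(x(t))=\inf_{t\in\RR}\ell_i(x(t)),\qquad
\limsup_{t\to\infty}\ell_i(x(t))=\sup_{t\in\RR}\ell_i(x(t)).
\end{equation}
For $i\in J$, the function $\ell_i(x(\cdot))$ is thus not monotone on $[\delta,\infty)$. So there are $\delta\le s<s'\le s+\delta$ with $\ell_i(x(s))>\ell_i(x(s'))$. Put $T_i=s'-\delta\ge0$. For $w\in P_\delta$ we have $w(T_i)\ge x[T_i,T_i+\delta]$, and this arc contains $x(s)$. Hence $\ell_i(w(T_i))>\ell_i(x(T_i+\delta))$. By Lemma \ref{face}, any $T$ exceeding all the $T_i$ will do.

(b) The set $P_\delta$ is a polyhedron with recession cone $C$. By the Minkowski--Weyl theorem, $P_\delta=Q_\delta+C$ for some compact $Q_\delta$. Let $y\gg x$, and suppose that $y\ov x[0,\delta]$ with $\delta>0$. Then $y(t_k)+v/k\ge w_k$ for some $t_k\to\infty$ and $w_k\in Q_\delta$. Passing to a limit point of $(w_k)$, we obtain
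\begin{equation}\label{point}
y\ov w\quad\text{for some }w\in Q_\delta.
\end{equation}
Take $T$ from (a). For small $\eta>0$ we have $w(T)\ge x[T,T+\delta+\eta]$. Indeed, the inequalities with $i\in J$ extend past $T+\delta$ by (a), and the other $\ell_i$ are constant along the orbit of $x$. By \eqref{rec} there are $r_k\to\infty$ with $r_k\ge T$ and $x(r_k)\ge x-v/k$. Then
\[
w(r_k)\ge x(r_k+s)\ge\varphi_s(x-v/k)\quad\text{for }0\le s\le\delta+\eta.
\]
So $w\ov x[0,\delta+\eta]$, and $y\ov x[0,\delta+\eta]$ by Lemma \ref{over}(b).

The set of $\delta>0$ with $y\ov x[0,\delta]$ therefore has no largest element. By Lemma \ref{over}(a) and (c), it is $(0,\infty)$. Hence \eqref{point} holds with $\delta=1$ for every $y\gg x$. The sets $\{w\in Q_1:x+v/k\ov w\}$ are nonempty, compact and decreasing in $k$. Any point of their intersection proves (b).
\end{proof}

\section{Geometric Structure of the Nonwandering Set}\label{s4}

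As in \cite{H88,T91}, our hypersurfaces are boundaries of invariant sets that are saturated in one direction of the order.

\begin{lem}\label{graph}
Let $V$ be invariant, with $V+C\subset V$ and $\partial V\neq\emptyset$. Then $\partial V$ is an invariant entire Lipschitz graph without strongly related points. It meets every line with direction $u\gg0$ exactly once. Under {\rm(H1)} it is unordered.
\end{lem}

\begin{proof}
Since $\overline V+\Int C\subset\Int V$, no two points of $\partial V$ are strongly related. A line with direction $u\gg0$ passes above a given point of $V$ and below a given point of its complement. So it meets $\partial V$, and only once. Thus $\partial V$ is the graph of a function $g$ on $v^\perp$. If $v+d\gg0$ for all $|d|\le r$, the absence of strongly related points gives $|g(a)-g(a')|\le|a-a'|/r$. Invariance is clear. Under (H1), points $x<y$ of $\partial V$ would give points $x(1)\ll y(1)$ of $\partial V$.
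\end{proof}

\subsection{Proof of Theorem \ref{A}}

Assume (H1), and define
\[
M(q)=\partial U(q)\cap L(q),\qquad \mathcal F=\{M(q):q\in\mathcal I,\ U(q)\ne\RR^n\}.
\]
Note that $q\in U(q)\cap L(q)$ for $q\in\mathcal I$. These sets play the role of the boundaries of basins of repulsion in \cite{H88,SWZ}, but $q(t)$ is not required to converge.

\begin{prop}\label{cells}
{\rm(a)} Each $M(q)\in\mathcal F$ is an invariant unordered Lipschitz cell.

{\rm(b)} If $z\in M(q)$, then $U(z)=U(q)$. Two members $M(q),M(q')$ coincide if $U(q)=U(q')$, and are disjoint otherwise. The family $\mathcal F$ is countable.

{\rm(c)} Let $x\in\Omega$ be an upper threshold with witness $q$. Then $x\in M(q)\in\mathcal F$. A connected invariant subset of $\Omega$ or of $\CR$ that contains $x$ is disjoint from $U(x)$.
\end{prop}

\begin{proof}
(a) By Lemma \ref{graph}, only the topological type is in question. Take $T$ from \eqref{trap}, so that $q(s+r)\gg q(s)$ for $s\ge0$ and $r\ge T$. Then the open sets
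\begin{equation}\label{Lk}
L_k=\{z:z(kT)\ll q(2kT)\},\qquad k\ge1,
\end{equation}
increase with $k$. Their union is $L(q)$, because $z(t)\ll q(s)$ implies $z(kT)\ll q(kT+s-t)\ll q(2kT)$ for large $k$.

Put $q'=q(2kT)\in U(q)$. The map $\varphi_{kT}$ sends $\partial U(q)\cap L_k$ onto $\partial U(q)\cap(q'-\Int C)$. By Lemma \ref{graph}, radial projection from $q'$ maps the latter $(n-1)$-manifold continuously and bijectively onto the set of unit vectors in $-\Int C$. This set is homeomorphic to $\RR^{n-1}$, and the projection is a homeomorphism by invariance of domain. So $M(q)$ is an increasing union of open subsets homeomorphic to $\RR^{n-1}$. By Brown's theorem \cite{B61}, such a union is homeomorphic to $\RR^{n-1}$.

(b) Let $z\in\overline{U(q)}\cap L(q)$. From $z\prec q$ we get $U(q)\subset U(z)$. If $z\prec y$, then the neighborhood $L(y)$ of $z$ meets $U(q)$, so $q\prec y$. Hence $U(z)=U(q)$. It follows that the sets $\overline{U(q)}\cap L(q)$ belonging to different $U(q)$ are disjoint. They have nonempty interior, so there are only countably many different $U(q)$. Finally, $U(q)=U(q')$ gives $q\prec q'\prec q$, whence $L(q)=L(q')$ and $M(q)=M(q')$.

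(c) We have $x\in L(q)$, and $x\notin U(q)$ by \eqref{irr}. Every $y\gg x$ lies in $U(q)$, so $x\in M(q)$. An invariant set that meets $U(x)$ also meets $q+C$. If it is a connected subset of $\Omega$ or $\CR$, it lies in $q+\Int C$ by Lemma \ref{barrier}, and so omits $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $B$ be a component of $\Omega$, and let $x<y$ be points of $B$. Then $x\prec y$. By Propositions \ref{sweep} and \ref{cells}(c), $x\in E$, and dually $y\in E$. Then $x\ll y$ by (H1). Thus
\begin{equation}\label{rel}
\text{distinct related points of $B$ are strongly related equilibria.}
\end{equation}
We continue with a connectedness argument, in the spirit of the connecting lemma of \cite{SWZ}. Suppose that $p\in B$ is related to another point $p'\in B$, say $p\ll p'$. Let $N$ be the set of points of $B$ not related to $p$. It is open in $B$, and $\overline N\subset N\cup\{p\}$ by \eqref{rel}. If $N\neq\emptyset$, connectedness gives $p\in\overline N$, so some $z\in N$ satisfies $z\ll p'$. The closed set $B\cap(p+C)\cap(z+C)$ contains $p'$, but neither $p$ nor $z$. By \eqref{rel} it is also open in $B$, a contradiction. So every point of $B$ is related to $p$. The same argument now applies to every point of $B$, and (ii) follows from \eqref{rel}.

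Now let $B$ be unordered and not a single equilibrium. Being invariant, it has more than one point. By Propositions \ref{sweep} and \ref{cells}(c), each $x\in B$ has a witness $q_x$ and lies on $M(q_x)$. The proof of Proposition \ref{sweep}, with $y=q_x$, shows that $B\subset L(q_x)$. Hence $U(q_x)\subset U(z)=U(q_z)$ for all $x,z\in B$. By symmetry and Proposition \ref{cells}(b), all the cells $M(q_x)$ coincide.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

For $q\in\mathbb Q^n$ define
\begin{align*}
V_+(q)&=\{y:y(t)\ge q\text{ for arbitrarily large }t\},\\
V_-(q)&=\{y:y(t)\le q\text{ for arbitrarily large }t\}.
\end{align*}
Let $\mathcal G$ consist of those boundaries $\partial V_\pm(q)$ that are nonempty. By Lemma \ref{graph} and its dual, they are graphs of the required kind.

\begin{proof}[Proof of Theorem \ref{B}]
Let $x\in\Omega$ lie on no member of $\mathcal G$. We show that $x\in E$. First, for every $w\in\RR^n$,
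\begin{equation}\label{cont}
\text{if $y\ov w$ for all $y\gg x$, then $x\ov w$.}
\end{equation}
Indeed, let $q\ll w$ be rational. All $y\gg x$ lie in $V_+(q)$, so $x\in\overline{V_+(q)}$. Since $x\notin\partial V_+(q)$, we get $x\in V_+(q)$. Letting $q\to w$ proves \eqref{cont}.

By Lemma \ref{over}(c), $y\ov x(b)$ for all $y\gg x$ and $b\in\RR$. So \eqref{cont} and the dual argument give \eqref{rec}. Take $w\in P_1$ from Proposition \ref{sweep2}(b), and $T$ from Proposition \ref{sweep2}(a) with $\delta=1$. By \eqref{cont} and Lemma \ref{over}(b), $x\ov w(T)$. Put $z=x(T+1)$. Since $\ell_i(w(T))>\ell_i(z)$ for all $i\in J$, the open set
\[
A=\{\tau>0:\ell_i(z(\tau))>\ell_i(z)\text{ for all }i\in J\}
\]
is nonempty. The forms $\ell_i$ with $i\notin J$ are constant along the orbit, so $z(\tau)\ge z$ for $\tau\in A$. Hence $A$ is closed under addition, and by (S) it contains a half-line $[\tau_0,\infty)$. For $t\ge2\tau_0$ we get
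\[
z(t)=\varphi_{\tau_0}(z(t-\tau_0))\ge z(\tau_0).
\]
For $i\in J$ this gives $\liminf_{t\to\infty}\ell_i(x(t))>\ell_i(z)$, which contradicts \eqref{osc}. So $J=\emptyset$. The $\ell_i$ separate points, and therefore $x\in E$.
\end{proof}

\section{Geometric Structure of the Chain Recurrent Set}\label{s5}

\subsection{Proof of Theorem \ref{D}}

We adapt Smale's construction \cite{S76}, with a coupling term that vanishes to third order at the origin.

\begin{proof}[Proof of Theorem \ref{D}]
Let $s(x)=\sum_ix_i$, $\one=(1,\dots,1)$ and $u=(1,\dots,1,1-n)$. Since $n\ge3$, the hyperplane $\{s=0\}$ contains a smooth embedded circle $\gamma$ that coincides with the line $\RR u$ near $0$. Choose a smooth vector field $G$ on $\RR^n$ such that
\begin{itemize}
\item $G_i(x)=x_i^2/u_i$ near $0$, and $G(x)=x$ for large $|x|$;
\item $G$ is tangent to $\gamma$ and has no zero on $\gamma\setminus\{0\}$.
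\end{itemize}
A partition of unity gives such a field, because $G(\tau u)=\tau^2u$ orients $\gamma$ in the same way on both sides of $0$. Put
\[
r=|x|^2+s^2,\qquad \psi=\frac{sr}{1+r},\qquad F=G+k\psi\one.
\]
Since $2|sx_j|\le2s^2+x_j^2/2$,
\[
\partial_j\psi=\frac{r^2+|x|^2+3s^2+2sx_j}{(1+r)^2}\ge\frac{r^2+r/2}{(1+r)^2}>0\quad\text{for }x\neq0.
\]
The off-diagonal entries of $DG$ have compact support in $\RR^n\setminus\{0\}$. So we can fix $k>0$ such that those of $DF(x)$ are positive for all $x\ne0$. As $DF$ is bounded, $F$ generates a flow $\varphi$. Let $\Phi$ be the flow of $-F$.

If $x<y$, then $y(t)-x(t)$ solves a linear equation whose matrix is the average of $DF$ over a nondegenerate segment. Its off-diagonal entries are positive, so (H1) holds. For large $|x|$ we have $x\cdot F(x)\ge|x|^2$, so (H2) holds. Since $\psi=0$ on $\gamma$, the set $\gamma\setminus\{0\}$ is a homoclinic orbit of $F$. It leaves $0$ along the ray through $u$ and returns along the ray through $-u$.

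In the coordinates $\xi_i=x_i/u_i$, the equation $\dot x=F(x)$ reads $\dot\xi_i=\xi_i^2+O(|\xi|^3)$ near $0$. Thus each of $\eta(t)=-\xi(t)$ and $\eta(t)=\xi(-t)$ solves a system of the form
\[
\dot\eta_i=-\eta_i^2+O(|\eta|^3).
\]
Consider the open sector
\[
\Sigma=\{\eta:0<\eta_i<\varepsilon\text{ and }\eta_i<2\eta_j\text{ for all }i,j\}.
\]
On $\overline\Sigma\setminus\{0\}$ every coordinate is comparable to $|\eta|$. For small $\varepsilon$ we therefore have $\dot\eta_i\le-\eta_i^2/2$ there, and
\[
\dot\eta_i-2\dot\eta_j=-2\eta_j^2+O(|\eta|^3)<0\quad\text{when }\eta_i=2\eta_j.
\]
Hence solutions starting in $\Sigma$ stay in $\Sigma$ and tend to $0$.

Consider the points whose forward $\varphi$-orbit meets $\{\xi\in-\Sigma\}$ and whose backward $\varphi$-orbit meets $\{\xi\in\Sigma\}$. They form an open set containing $\gamma\setminus\{0\}$, and all of them are homoclinic to $0$. Their orbits are bounded, so they lie in $\Gamma$ and belong to the component of $0$ in $\CR$.
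\end{proof}

\begin{rmk}
Two of these homoclinic orbits through points $x\ll y$, together with $0$, form a compact internally chain transitive set that violates the dichotomy. One can also make $\varphi$ dissipative instead of $\Phi$. Subtract $h(x_i)$ from $F_i$, where $h$ is smooth, vanishes on a large interval, and is linear with large slope near $\pm\infty$. So strong positivity of the derivative in \cite[Theorem 1.6]{H99} cannot be weakened to strong monotonicity.
\end{rmk}

\subsection{Proof of Theorem \ref{F}}

Assume (H1), (H2) and (H3). By Conley \cite{C78}, each component $K$ of $\CR$ is compact and invariant, and any two of its points are joined by chains in $K$ with arbitrarily long times and small jumps. This has the following standard consequence.
\begin{itemize}
\item[\bf(T)] If $W\subset K$ is closed and nonempty, and $\varphi_\tau(W)\subset\Int_KW$ for some $\tau>0$, then $W=K$.
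\end{itemize}
Indeed, let $W'\subset\Int_KW$ be a compact neighborhood of $\varphi_\tau(W)$ in $K$. By (S), $\varphi_t(W)\subset W'$ for all large $t$. So chains with long times and small jumps cannot leave $W$.

Let $\rho(p)$ be the spectral radius of $D\varphi_1(p)$, and put
\[
E_+=\{p\in E:\rho(p)>1\},\qquad E_0=E\setminus E_+.
\]

\begin{lem}\label{local}
{\rm(a)} For each compact $S\subset E_+$ there is $c>0$ with the following property. If $z<w$ and $\dist(z(t),S)<c$ for all large $t$, then $|w(t)-z(t)|\ge c$ for arbitrarily large $t$.

{\rm(b)} Each $p\in E_0$ has a neighborhood $N$ and an integer $m\ge1$ such that $|w(m)-z(m)|\le\frac12|w-z|$ whenever $z,w\in N$ and $z(m),w(m)$ are not strongly related.

{\rm(c)} Every point of $\Omega\setminus E_0$ is a threshold.
\end{lem}

\begin{proof}
Let $p\in E$ and $A=D\varphi_1(p)$. The Perron--Frobenius theorem for cones gives an $A$-invariant splitting $\RR^n=\RR u\oplus H$. Here $u\gg0$, $Au=\rho(p)u$, $H\cap C=\{0\}$, and $A|_H$ has spectral radius less than $\rho(p)$. For each fixed $m$,
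\begin{equation}\label{lin}
w(m)-z(m)=A^m(w-z)+o(|w-z|)\quad\text{as }z,w\to p.
\end{equation}

(a) If $p\in E_+$, choose $m$ with $|A^md|\ge3|d|$ for all $d\in C$. By \eqref{lin}, $\varphi_m$ at least doubles the distance between related points of some open neighborhood of $p$. Cover $S$ by finitely many such neighborhoods. Choose $c$ so that any $z,w$ with $\dist(z,S)<c$ and $|w-z|<c$ lie in a common one. If the conclusion failed, the positive distance $|w(t)-z(t)|$ would double indefinitely while staying below $c$.

(b) Let $\pi$ be the projection onto $H$ along $u$. On the closed cone $\RR^n\setminus(\Int C\cup-\Int C)$ it vanishes only at $0$, so $|d|\le c'|\pi d|$ there for some $c'$. Since $\rho(p)\le1$, we can choose $m$ with $c'\|\pi A^m\|<1/4$. Now apply \eqref{lin}.

(c) For $p\in E_+$, combine (a), for $S=\{p\}$ and $z=p$, with Lemma \ref{gain}(a), and argue dually. For points of $\Omega\setminus E$ use Proposition \ref{sweep}.
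\end{proof}

\begin{proof}[Proof of Theorem \ref{F}]
Let $K$ be a component of $\CR$. All limit points of orbits in $K$ lie in $\Omega\cap K$.

\smallskip
\emph{Step 1. If $K$ meets $E_0$, then $K$ is a strongly ordered subset of $E_0$.}
Let $p\in K\cap E_0$. For small $r>0$, let $W$ be the set of $z\in K$ that are related to $p$ or satisfy $|z-p|\le r$. By (H1) and Lemma \ref{local}(b), $\varphi_m(W)\subset\Int_KW$. So $W=K$ by (T). Letting $r\to0$, we see that every point of $K$ is related to every point of $K\cap E_0$.

By Proposition \ref{cells}(c) and its dual, a threshold in $\Omega\cap K$ is related to no other point of $K$. So $\Omega\cap K\subset E_0$, by Lemma \ref{local}(c). Given $z\in K$, choose $t_k\to\infty$ with $z(-t_k)\to p'\in K\cap E_0$. If $z\neq p'$, then $z(-1)$ is related to $p'$ and differs from it. Hence $z\gg p'$ or $z\ll p'$. In the first case $z(-t_k)\in\mathcal I$ for large $k$, contrary to Lemma \ref{barrier}. The second case is dual. So $K\subset E_0$, and Step 1 follows from (H1).

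\smallskip
\emph{Step 2. If $K\cap E_0=\emptyset$, then $K$ lies on a member of $\mathcal F$.}
Let $x\in\Omega\cap K$, with witness $q$. By Proposition \ref{cells}, $K$ is disjoint from $U(x)=U(q)$, which contains $q+C$. Since $q(t)\in q+C$ for large $t$, these points stay a positive distance from $K$. The set $W=\{z\in K:q\ov z\}$ is closed and contains $x$. For $z\in W$, Lemma \ref{gain}(a) gives
\[
q(t)\gg z(1)+\kappa v\quad\text{for arbitrarily large }t.
\]
Hence $\varphi_1(W)\subset\Int_KW$ and $W\subset L(q)$. By (T), $K\subset L(q)$. In particular $U(x)\subset U(a)$ for all $a\in\Omega\cap K$. By symmetry, $U(a)=U(q)$ for all such $a$.

It remains to show that $K\subset\overline{U(q)}$. Let $z\in K$ and $y\gg z$, and let $S$ be the set of limit points of $z(t)$ as $t\to\infty$. Suppose that $|y(t)-z(t)|\to0$. We have $y\ge z[0,\delta]$ for some $\delta>0$, so each $a\in S$ satisfies $a\ge a[0,\delta]$. Orbits in $\Omega$ are unordered, so $S\subset E\cap K\subset E_+$. This contradicts Lemma \ref{local}(a). Hence there are $c>0$ and $t_k\to\infty$ with $|y(t_k)-z(t_k)|\ge c$ and $z(t_k)\to a\in\Omega\cap K$. By Lemma \ref{gain}(a), $y(t_k+1)\gg a(1)$ for large $k$. So $y\in U(a)=U(q)$. Letting $y\to z$ gives $K\subset M(q)$, and in particular $K$ is unordered.

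\smallskip
\emph{Step 3. Finiteness.}
Suppose that there are unordered components $K_k\subset M(q_k)$, each with more than one point, on pairwise different members of $\mathcal F$. Pass to a subsequence with $K_k\to K_\infty$ in the Hausdorff metric. The set $K_\infty\subset\CR$ is compact, connected and invariant, and has no strongly related points. Let $K$ be the component containing it.

If $K$ meets $E_0$, then $K_\infty=\{p\}\subset E_0$ by Step 1. For large $k$, Lemma \ref{local}(b) shows that $K_k=\varphi_m(K_k)$ has at most half its own diameter, which is impossible. So $K\subset M(q)$ for some $M(q)\in\mathcal F$, by Step 2. Since $L(q)$ is open, $K_k\subset L(q)$ for large $k$. By Proposition \ref{cells}(b),
\begin{equation}\label{incl}
U(q)\subset U(q_k).
\end{equation}

The compact invariant set $K_k$ lies in one of the sets \eqref{Lk} associated with $q_k$. So the orbit of $q_k$ contains a point $w_k\gg K_k$. We claim that there is $c>0$ such that, for large $k$,
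\[
|w_k(t_k)-z_k|\ge c\quad\text{for some }t_k\ge0\text{ and }z_k\in K_k.
\]
If $K_\infty$ is not a point, the diameters of the $K_k$ are bounded below, and we take $t_k=0$. Otherwise $K_\infty=\{p\}\subset E_+$, and Lemma \ref{local}(a) with $S=\{p\}$ proves the claim.

Lemma \ref{gain}(a), applied on $\Gamma$, gives $w_k(t_k+1)\gg z_k(1)+\kappa v$ with $\kappa$ independent of $k$. For large $k$ the right side is $\gg a_k$ for some $a_k\in K_\infty\subset M(q)$. Hence $q_k\in U(a_k)=U(q)$. Together with \eqref{incl}, this gives $U(q_k)=U(q)$. So $M(q_k)=M(q)$ for all large $k$, a contradiction.
\end{proof}

\section*{Appendix}

The equations below define $\varphi$, and $\Phi$ is its time reversal. In the first two examples $C$ is the positive orthant. We use the vector field on $\RR^3$ given by
\[
f_i(y)=2(y_{i+1}-y_i)+b(y_i),\qquad i\in\mathbb Z/3,
\]
where $b$ is Lipschitz and $b(r)=4r$ for $|r|\ge3$. Since $\sum_i(y_{i+1}-y_i)^2\le3|y|^2$, we have $y\cdot f(y)\ge|y|^2-\mathrm{const}$. If $b(r)=3(r-r_0)$ near $r_0$, then near $r_0\one$ the field is linear in $y-r_0\one$, with eigenvalues $3$ and $\pm i\sqrt3$. So $r_0\one$ is the center of a disc of periodic orbits with a common period.

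\medskip
\noindent\textbf{Example A.1} (Infinitely many cells may be needed under (H1)--(H2)).
Choose $b$ with $b(r)=3(r-2^{-k})$ near $2^{-k}$ for every $k\ge1$. Differences of solutions of $\dot y=f(y)$ satisfy $\dot d_i=a_i(t)d_i+2d_{i+1}$ with bounded $a_i$, so (H1) holds. The estimate above gives (H2). Small periodic orbits around the different points $2^{-k}\one$ are strongly related to one another. No unordered cell contains two of them.

\medskip
\noindent\textbf{Example A.2} (The dichotomy fails under (H1$'$) and (H2)).
Let $b$ be smooth and odd, with $b(r)=3r$ on $[-1,1]$ and $b(2)=-1$. Let $g$ be smooth, with $g=0$ on $b([-2,2])$ and $g(\lambda)=\lambda$ for large $|\lambda|$. The system
\[
\dot y=f(y)+\lambda\one,\qquad\dot\lambda=g(\lambda)
\]
on $\RR^4$ is cooperative, so (H1$'$) holds. Also (H2) holds, because the form $|y|^2+\lambda\sum_iy_i+\lambda^2$ is positive definite.

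Let $\Pi$ be the union of the arc of equilibria $\{(r\one,-b(r)):|r|\le2\}$ and a small disc of periodic orbits around $0$ in $\{\lambda=0\}$. It is connected and contains $\pm e$, where $e=(2,2,2,1)$. A nonstationary point $z$ of the disc satisfies $-e\ll z\ll e$, so the dichotomy already fails for the Birkhoff center. Now take the product of two copies of the system. The set $(\Pi\times\{z\})\cup(\{z\}\times\Pi)$ is connected and consists of nonstationary periodic points, yet it contains the points $(-e,z)\ll(z,e)$.

\medskip
\noindent\textbf{Example A.3} (Theorem \ref{B} fails for general cones).
Rotation about the $x_3$-axis preserves the cone $\{x\in\RR^3:x_3\ge(x_1^2+x_2^2)^{1/2}\}$, so it is a competitive flow for that cone. Here $\Omega\setminus E$ is the complement of the axis.

\end{document}
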